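\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Gath}{Gather}
\DeclareMathOperator{\Thin}{Thin}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Round Complexity of Distributed Detection in Ad Hoc Networks with One-Bit Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu and Chen showed that identical sensors in a connected network can attain the centralized error exponents by exchanging one bit per round. Their scheme uses the network size and has no polynomial bound on its running time. We determine how many rounds are needed. Let $N$ and $d$ bound the size and the diameter of an anonymous network of bounded degree. A deterministic one-bit protocol attains the centralized exponents in $O((d+\log N)\log N/\log\log N)$ rounds. For $28\log_2N\le d\le N^{1/2-\delta}$ this order is sharp: on some graphs, a small constant fraction of that time gives Bayesian exponent zero, even with randomization. A second protocol computes the centralized decision itself, to $b$ bits of precision, in $O(d\log(eN/d)+(b+\log N)\log N)$ rounds. For $d\ge28\log_2N$, deterministic protocols need the first term even if messages are unbounded. For arbitrary degrees the upper bounds grow by at most a factor of order $\log(eN/d)$, and the second is always $O(N+b\log N)$. A variant that knows no network parameter stabilizes to exactly the centralized likelihood ratio test for every observation vector.
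\end{abstract}
\begin{IEEEkeywords}
Distributed detection, error exponent, one-bit communication, anonymous networks, convergence time.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{hen} each of $n$ sensors may transmit only once, one-bit messages are costly for detection. A parallel network generally loses part of the centralized error exponent \cite{Tsi}, and a tandem network loses all of it \cite{Tay}. Zhu and Chen \cite{ZC} proved that repeated one-bit exchanges between neighbors remove this loss in every connected network. Their result covers the maximum \emph{a posteriori} (MAP) criterion and two Neyman-Pearson criteria.

Their algorithm, BQ-CADMM, has a step size that depends on $n$, may end in a cycle, and has no stopping rule. At finite $n$ it approximates the centralized error probabilities under a continuity condition. Its convergence time is left open in \cite{ZC}; the available bound counts states and is exponential in $n$ \cite{ZCbq}.

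We ask how soon identical sensors can reach centralized performance. The task is to find the sign of an average of unbounded real numbers, namely the shifted log-likelihood ratios (LLRs). The closest results on such computations fall into three groups:
\begin{enumerate}[a)]
\item One-bit averaging is possible given a bound on the data and spectral information about the graph \cite{Li}. For a fixed finite input alphabet, finite automata that distinguish their links need $O(n^2)$ rounds \cite{HOT}. Time linear in $n$ is known with real-valued messages at fixed accuracy \cite{Ols}, and with messages of polynomial length \cite{DV}.
\item Blanc, Di Luna and Viglietta \cite{BDV} study nodes that broadcast one bit and count the bits of their neighbors. Given $N\ge n$ and no leader, they find the frequencies of $b$-bit inputs, hence the average, in $O(Nnb+Nn^2\log n)$ rounds. Their algorithm for unknown size uses a leader and $O(n^2b\log n+n^3\log^2n)$ rounds. These results also cover changing graphs, which we do not treat.
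\item The \emph{view} of a node \cite{YK} is all it can learn from unbounded messages on numbered links. In a graph of diameter $D$, Hendrickx \cite{Hen} showed that views that differ already differ at depth $O(D\log(en/D))$. This bounds the time of computation with unbounded messages. Dereniowski, Kosowski and Paj\k{a}k \cite{DKP} showed that this depth can be necessary for telling views apart. Their bound does not concern a particular function of the inputs.
\end{enumerate}

We use the communication model of b), which is also all that BQ-CADMM uses. For the sign of the average on a fixed graph, with $N=O(n)$ and $b=O(\log n)$, we reduce the time from $O(n^3\log n)$ to $O(n)$. With a diameter bound $d=O(D)$, we reduce it to $O(D\log^2(en/D)+\log^2n)$. On graphs of bounded degree, one-bit messages achieve the time in c), and we prove that majority already requires that time. The error exponents turn out to be cheaper than the exact decision by a factor of order $\log\log n$, and this too is sharp.

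Our protocols neither diffuse the data nor elect a leader. They move the sum of the data onto a set of nodes. If the values there have one sign, the problem is solved. Otherwise the two signs split the set, and the split is used to find a smaller one.

Several ingredients are borrowed. The argument in \cite{Hen} also rests on set sizes that shrink geometrically. Accumulating values by counts of shortest paths is familiar from \cite{Bra}. Scheduling breadth-first layers modulo three is standard (see, e.g., \cite{CKLP}), as is guessing parameters and detecting failure \cite{KM,BDV}. Our lower bound takes from \cite{DKP} the use of long subdivided edges that each reveal one more coordinate of a label. It also uses the rectangle property of transcripts \cite{KN}.

Section~\ref{sec:pre} fixes the model and Section~\ref{sec:cons} gives the protocols. Sections~\ref{sec:asym} and \ref{sec:non} derive their asymptotic and finite-$n$ performance. Section~\ref{sec:low} proves the lower bounds, and Section~\ref{sec:end} lists what remains open.

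\section{Problem and Preliminary}\label{sec:pre}
\subsection{Problem Statement}
The network is a fixed connected undirected graph on a set $V$ of $n\ge2$ nodes, with diameter $D$. It is \emph{anonymous}: all nodes run the same program and have no identifiers. They start together and work in synchronous rounds. We use two models.
\begin{itemize}
\item In the \emph{counting model}, each node broadcasts one bit per round and learns only how many of its neighbors sent $1$.
\item In the stronger \emph{link model}, each node has a local numbering of its links, and it sends and receives a separate bit on each link per round.
\end{itemize}
Protocols are deterministic and use the counting model unless stated otherwise.

Integers $N\ge16$, $d$ and $\Delta\ge2$ are \emph{valid bounds} if $n\le N$, $D\le d\le N$, and all degrees are at most $\Delta$. If only $N$ is known, one may take $d=\Delta=N$. Logarithms are natural unless a base is shown. Put
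\[
L=\log(eN/d),\qquad \kappa=\min\{\log\Delta,\,L\}.
\]

Node $i$ observes $y_i$. Under hypothesis $H_j$, $j=1,2$, the observations are i.i.d.\ with law $P_j$, and the two laws are mutually absolutely continuous. Let $\alpha_n$ be the largest probability, over nodes, of deciding $H_2$ under $H_1$. Define $\beta_n$ with the hypotheses exchanged. The exponent of a sequence $e_n$ is $\liminf_n-\frac1n\log e_n$. As in \cite{ZC}, one maximizes the exponent of
\begin{itemize}
\item $\beta_n$, subject to $\limsup_n\alpha_n\le\alpha$ for a given $\alpha\in(0,1)$ (constant constraint);
\item $\pi_1\alpha_n+\pi_2\beta_n$, for given positive priors (MAP criterion);
\item $\beta_n$, subject to $\alpha_n$ having exponent at least $\gamma$ (exponential constraint).
\end{itemize}

\subsection{Preliminaries}
Let $r=\log(dP_1/dP_2)$ and $r_i=r(y_i)$. A bar denotes an average over nodes. Assume that the divergences $I_{12}=\mathbb E_{P_1}r$ and $I_{21}=-\mathbb E_{P_2}r$ are positive and finite. Define
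\[
\Lambda(\lambda)=\log\mathbb E_{P_1}e^{-\lambda r},\qquad
\Lambda^*(\tau)=\sup_{\lambda\in\mathbb R}\{\lambda\tau-\Lambda(\lambda)\}.
\]

\begin{theorem}[{Centralized exponents \cite[Sec.~3.4]{DZ}, \cite[Sec.~II-B]{ZC}}]\label{thm:cen}
For $\tau\in(-I_{12},I_{21})$, the test that accepts $H_1$ when $\bar r>-\tau$ has type-I exponent $\Lambda^*(\tau)>0$ and type-II exponent $\Lambda^*(\tau)-\tau>0$. The optimal exponent is $I_{12}$ under the constant constraint and $\Lambda^*(0)$ under the MAP criterion. Under an exponential constraint $\gamma\in(0,I_{21})$, it is $\Lambda^*(\tau)-\tau$ for the $\tau$ in this interval with $\Lambda^*(\tau)=\gamma$.
\end{theorem}

For such $\tau$, the concave function $\lambda\tau-\Lambda(\lambda)$ has right derivative $\tau+I_{12}>0$ at $0$ and left derivative $\tau-I_{21}<0$ at $1$. Hence
\begin{equation}\label{eq:sup}
\Lambda^*(\tau)=\max_{0<\lambda<1}\{\lambda\tau-\Lambda(\lambda)\}.
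\end{equation}

Write $[x]_M$ for the projection of $x$ onto $[-M,M]$, and $\one_A$ for the indicator vector of $A$. The positive and negative parts of a vector are given by $v=v^+-v^-$. We call $v$ \emph{one-signed} if $v^+=0$ or $v^-=0$.

\begin{definition}
An output bit is \emph{$M$-accurate} for $x\in\mathbb R^V$ if it equals $1$ whenever $\frac1n\sum_i\min\{x_i,M\}\ge1/M$, and equals $0$ whenever $\frac1n\sum_i\max\{x_i,-M\}\le-1/M$.
\end{definition}

\section{Consensus on the Sign of the Average using One-Bit Communications}\label{sec:cons}
Sets and vectors are stored locally: each node knows its own membership or entry. Fix a set $A\subseteq V$, an integer radius $1\le R\le d$, and a tolerance $0<\eta\le1/12$.

A \emph{flood} from $A$ lasts $R$ rounds. In each round the nodes already reached, initially those of $A$, send $1$. Afterwards each node knows whether it lies in one of the layers $V_0=A,V_1,\dots,V_R$ of nodes at distance $0,1,\dots,R$ from $A$, and in which one. Let $U$ be the union of the layers. We say that $A$ \emph{covers} if $U=V$. If $A$ is nonempty and does not cover, then $V_R\ne\emptyset$. If $R=d$, every nonempty set covers.

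A \emph{layered path} moves from one layer to the next higher one at every step. Let $\sigma(i,j)$ count the layered paths from $i$ to $j$, with $\sigma(i,i)=1$. On $U$ define two \emph{sweeps} and two path counts,
\[
(\Out u)_i=\sum_j\sigma(j,i)u_j,\qquad(\In u)_i=\sum_j\sigma(i,j)u_j,\qquad
a=\Out\one_A,\qquad c=\In\one_{V_R}.
\]
Note that $a_i\ge1$ on $U$. Let $W=\min\{\Delta,eN/R\}^R$, and let $F$ be the least integer with $2^F\ge NW/\eta$. Write $\langle t\rangle=2^{-F}\lfloor2^Ft\rfloor$.

The first operation moves mass to $A$. For $w\ge0$, put $u_i=\langle w_i/a_i\rangle$ on $U$ and
\[
(\Gath_Aw)_i=\begin{cases}(\In u)_i,&i\in A,\\0,&i\in U\setminus A,\\w_i,&i\notin U.\end{cases}
\]
For a signed vector, $\Gath_Av=\Gath_Av^+-\Gath_Av^-$.

The second operation finds a small set when $A$ fails to cover. Let $C=\{i\in U:c_i>0\}$ and $g=\Gath_A\one_C$. Put $h_s=\langle g_s/c_s\rangle$ on $A\cap C$ and $h_s=0$ elsewhere. Define
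\[
X=\{i\in U:c_i(\Out h)_i\ge R/2\},\qquad
\Thin(A)=\{i\in X:(\Out\one_X)_i=1\}.
\]

\begin{lemma}\label{lem:ops}
Let the bounds be valid and let $b\ge1$ be an integer.
\begin{enumerate}[a)]
\item $\Thin(A)$, and $\Gath_Av$ for $\|v\|_1\le2^{b+1}N$, can be computed in $O(\log W+b+\log(N/\eta))$ rounds. The schedule depends only on the parameters.
\item If $w\ge0$, then $\Gath_Aw\ge0$ and $\|w\|_1-\eta|\supp w|\le\|\Gath_Aw\|_1\le\|w\|_1$.
\item $\Gath_A$ changes $\sum_iv_i$ by at most $n\eta$, and increases neither $\|v^+\|_1$ nor $\|v^-\|_1$. If $A$ covers, the result is supported on $A$.
\item $|\Thin(A)|\le2n/R$. If $A$ is nonempty and does not cover, then $\Thin(A)\ne\emptyset$.
\end{enumerate}
In the link model, operations with properties b)--d) take $O(R+b+\log(N/\eta))$ rounds.
\end{lemma}
\begin{IEEEproof}See Appendix.\end{IEEEproof}

\begin{algorithm}[ht]
\caption{Sign of the average, to $b$ bits of precision}\label{alg:exact}
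Let $J$ be the least integer with $(3/2)^J>N$. Set $\eta=2^{-b}/(12J)$, $S=V$, and $v_i=[x_i]_{2^b}-2^{-b-1}$.

For $j=0,\dots,J-1$, put $K=(3/2)^j$ and $R=\min\{d,\lceil63K\rceil\}$, and do the following.
\begin{enumerate}
\item Set $v\leftarrow\Gath_Sv$. Let $A^+=\{s\in S:v_s>0\}$ and $A^-=\{s\in S:v_s<0\}$.
\item Compute $w=\Gath_{A^+}\one_V$ and $Y^+=\{s\in A^+:w_s\ge7K/4\}$.
\item Set $w$ to zero on $Y^+$. Compute $w'=\Gath_{A^-}w$ and $Y^-=\{s\in A^-:w'_s\ge7K/4\}$.
\item If $R=d$, set $S\leftarrow Y^+\cup Y^-$. Otherwise set $S\leftarrow Y^+\cup Y^-\cup\Thin(S)\cup\Thin(A^+)\cup\Thin(A^-)$.
\end{enumerate}
Finally, flood from $\{i:v_i>0\}$ with radius $d$. A node outputs $1$ if it is reached and $0$ otherwise.
\end{algorithm}

\begin{theorem}\label{thm:exact}
Given valid bounds, an integer $b\ge1$ and any $x\in\mathbb R^V$, Algorithm~\ref{alg:exact} stops after
\begin{equation}\label{eq:time}
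O\big(dL\kappa+(b+\log N)\log N\big)
\end{equation}
rounds. All nodes have the same output, and it equals
\begin{equation}\label{eq:guar}
1\ \text{ if }\ \frac1n\sum_i[x_i]_{2^b}\ge2^{-b},\qquad
0\ \text{ if }\ \frac1n\sum_i[x_i]_{2^b}\le0.
\end{equation}
For $d=\Delta=N$ the time is $O(N+b\log N)$. In the link model, $\kappa$ can be replaced by $1$.
\end{theorem}
\begin{IEEEproof}See Appendix.\end{IEEEproof}

If the nodes need not stop, they need no bounds.

\begin{theorem}\label{thm:free}
There is a single protocol, using no information about the network or the range of the data, with the following property. Let $b_0\ge1$ be any integer and put $D_0=D+b_0^2$. At every time after
\begin{equation}\label{eq:free}
O\big(D_0\log^3(2+n/D_0)\big)
\end{equation}
rounds, all nodes hold the same output, and it satisfies (\ref{eq:guar}) for some $b\ge b_0$. The bound (\ref{eq:free}) is $O(n+b_0^2)$.
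\end{theorem}
\begin{IEEEproof}See Appendix.\end{IEEEproof}

Error exponents require much less precision. Algorithm~\ref{alg:fast} uses this to reduce the number of phases.

\begin{algorithm}[ht]
\caption{Sign of the average, to slowly increasing precision}\label{alg:fast}
Set $q=1+\lceil(\log N)^{1/4}\rceil$, $M=\sqrt{q/2}$, $J=\lfloor\log_qN\rfloor+q^3$, $\eta=1/(2qJ)$ and $R=d$. Start with $S=V$, $K=1$, and $v_i=[x_i]_M/M$.

Repeat the following $J$ times.
\begin{enumerate}
\item Set $v\leftarrow\Gath_Sv$ and $A=\{s\in S:v_s\ge K/q\}$. Flood from $A$. If $A=\emptyset$, output $0$ and stop.
\item Compute $g=\Gath_Av^-$ and set $v\leftarrow v^+-g$.
\item Flood from $Y=\{s\in A:g_s\ge qK\}$. If $Y\ne\emptyset$, set $S\leftarrow Y$ and $K\leftarrow qK$.
\end{enumerate}
If the loop ends without stopping, output $1$.
\end{algorithm}

\begin{theorem}\label{thm:fast}
Given valid bounds and any $x\in\mathbb R^V$, Algorithm~\ref{alg:fast} stops within
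\begin{equation}\label{eq:fast}
O\Big((d\kappa+\log N)\frac{\log N}{\log\log N}\Big)
\end{equation}
rounds. All nodes have the same output. It is $M$-accurate, where $M\ge(\log N)^{1/8}/\sqrt2$. In the link model, $\kappa$ can be replaced by $1$.
\end{theorem}
\begin{IEEEproof}See Appendix.\end{IEEEproof}

\begin{remark}\label{rem:acc}
For $0<M\le2^b$ we have $\min\{x,M\}\le[x]_{2^b}\le\max\{x,-M\}$. An output satisfying (\ref{eq:guar}) is therefore $M$-accurate for every such $M$.
\end{remark}

\section{Optimal Asymptotic Performance}\label{sec:asym}
Each node takes $x_i=r_i+\tau$ and decides $H_1$ when its output is $1$.

\begin{theorem}\label{thm:det}
Let $\tau\in(-I_{12},I_{21})$. On any sequence of connected networks with $n\to\infty$, each of the following detectors has type-I exponent at least $\Lambda^*(\tau)$ and type-II exponent at least $\Lambda^*(\tau)-\tau$:
\begin{enumerate}[a)]
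\item Algorithm~\ref{alg:fast}, which stops within time (\ref{eq:fast});
\item Algorithm~\ref{alg:exact} with $b=\lceil\log_2N\rceil$, which stops within $O(dL\kappa+\log^2N)=O(N)$ rounds;
\item the protocol of Theorem~\ref{thm:free}, read at any time after (\ref{eq:free}), for any $b_0=b_0(n)\to\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:fast} and Remark~\ref{rem:acc}, each output is $M$-accurate for a deterministic $M=M_n\to\infty$. Fix $\lambda\in(0,1)$. Output $0$ implies $\sum_i\min\{x_i,M\}<n/M$. Since $e^{-\lambda\min\{x,M\}}\le e^{-\lambda x}+e^{-\lambda M}$, Markov's inequality gives
\begin{equation}\label{eq:al}
\alpha_n\le\Big[e^{\lambda/M}\big(e^{\Lambda(\lambda)-\lambda\tau}+e^{-\lambda M}\big)\Big]^n.
\end{equation}
Output $1$ implies $\sum_i\max\{x_i,-M\}>-n/M$. Since $\mathbb E_{P_2}e^{(1-\lambda)r}=e^{\Lambda(\lambda)}$, the same argument gives
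\begin{equation}\label{eq:be}
\beta_n\le\Big[e^{(1-\lambda)/M}\big(e^{\Lambda(\lambda)+(1-\lambda)\tau}+e^{-(1-\lambda)M}\big)\Big]^n.
\end{equation}
The exponents are thus at least $\lambda\tau-\Lambda(\lambda)$ and $\lambda\tau-\Lambda(\lambda)-\tau$. Now apply (\ref{eq:sup}).
\end{IEEEproof}

\subsection{Neyman-Pearson Criterion with Constant Constraint}
Take $\tau=-I_{12}+\delta$ with small $\delta>0$. Then $\alpha_n\to0$, and the type-II exponent exceeds $I_{12}-\delta$. The bounds (\ref{eq:al}) and (\ref{eq:be}) do not involve the graph. If the threshold may depend on $n$, as in \cite{ZC}, a diagonal choice $\delta_n\to0$ therefore gives $\alpha_n\to0$ and exponent $I_{12}$.

\subsection{MAP Criterion}
Take $\tau=0$. Both error probabilities have exponent at least $\Lambda^*(0)$, which is optimal. For finitely many hypotheses, run the protocol for every pair and select the hypothesis that wins all its comparisons, if there is one. By the union bound, the exponent is at least the smallest pairwise Chernoff information. This is the centralized value \cite[Sec.~IV-B]{ZC}.

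\subsection{Neyman-Pearson Criterion with Exponential Constraint}
Take $\tau$ with $\Lambda^*(\tau)=\gamma$. Theorem~\ref{thm:det} shows that the constraint is met and that the optimal exponent of Theorem~\ref{thm:cen} is attained.

\section{Non-asymptotic Detection Performance}\label{sec:non}
At finite $n$, the centralized test can be matched exactly, with no continuity condition.

\begin{theorem}
Fix any $\tau\in\mathbb R$ and any connected network, and run the protocol of Theorem~\ref{thm:free} on $x_i=r_i+\tau$. For every observation vector, all nodes eventually hold the decision $H_1$ if $\bar r>-\tau$ and the decision $H_2$ otherwise. They do so from time (\ref{eq:free}) on, where $b_0$ is the least positive integer with
\[
\max_i|x_i|\le2^{b_0}\qquad\text{and}\qquad\bar x\notin(0,2^{-b_0}).
\]
In particular, both error probabilities of the final decision equal those of the centralized test.
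\end{theorem}
\begin{IEEEproof}
Such a $b_0$ exists for every $x$, including when $\bar x=0$. For $b\ge b_0$ the projection in (\ref{eq:guar}) has no effect, and either $\bar x\ge2^{-b}$ or $\bar x\le0$.
\end{IEEEproof}

Consider also binary observations with $P_1(1)=P_2(0)\in(\frac12,1)$ and equal priors. The MAP rule is then the majority of inputs $x_i=\pm1$. A positive average is at least $1/N$, so Algorithm~\ref{alg:exact} with $b=\lceil\log_2N\rceil$ computes this rule exactly and stops.

\section{Lower Bounds on Convergence Time}\label{sec:low}
Both bounds use one family of graphs. Let $q\ge3$, let $J\ge3$ be odd, and put $Z=\{0,\dots,q-1\}^J$. The \emph{sign} $\varphi$ of a string is $-1$ if it has an odd number of zeros and $+1$ otherwise. The mean of $\varphi$ on $Z$ is $(1-2/q)^J>0$, and $\varphi=-1$ on at most a fraction $J/q$ of $Z$.

\begin{lemma}\label{lem:graph}
Let $\ell$ be an integer with $25\ell q^{3J}\le N\le2^\ell$. There are a graph $G_0$ with a root $o$, and a graph $G^\circ$ on $V(G_0)\times Z$ with numbered links, with the following properties.
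\begin{enumerate}[a)]
\item $G^\circ$ has at most $24\ell q^{3J}$ nodes and maximum degree $3$. Each root $(o,z)$ has degree $2$. Each node $(u,z)$ is within distance $2\ell$ of $(o,z)$, and any two roots are within distance $10\ell$.
\item Let $z^*=(1,\dots,1,1)$ and $z^{**}=(1,\dots,1,0)$. Consider any deterministic protocol with arbitrary messages, in which the program of $(u,z)$ may depend on $u$ but not on $z$. Run it once with input $\varphi(z)$ at each node $(u,z)$, and once with input $-\varphi(z)$. After any $T\le(J-1)\ell$ rounds, the state of $(o,z^*)$ in the first run equals the state of $(o,z^{**})$ in the second.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Swaps.} Consider two partitions of the coordinates into blocks,
\[
\mathcal B_1:\ \{1,2\},\dots,\{J-2,J-1\},\{J\},\qquad
\mathcal B_2:\ \{1\},\{2,3\},\dots,\{J-1,J\}.
\]
Choose one of them. Choose $s,t\in Z$ whose restrictions $s_B,t_B$ have equal signs on each of its blocks $B\ne\{1\}$. The associated \emph{swap} acts on each block $B$ by exchanging the values $s_B$ and $t_B$ and fixing all other values. It is an involution of $Z$ that maps $s$ to $t$. There are at most $2|Z|^2$ swaps.

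Any $s$ can be mapped to any $t$ by two swaps. To see this, choose $p_J,p_{J-1},\dots,p_1$ in that order. For odd $j$, choose $p_j$ so that $p$ and $s$ have equal signs on the block of $\mathcal B_1$ that begins at $j$. For even $j$, choose it so that $p$ and $t$ have equal signs on the block of $\mathcal B_2$ that begins at $j$. Then one swap maps $s$ to $p$ and another maps $p$ to $t$.

Suppose that $z,z'$ agree in their first $j\ge1$ coordinates and have opposite signs. Their images under a swap $\theta$ agree in the first $j-1$ coordinates, because blocks are intervals of length at most two. The images also have opposite signs, because $\varphi(\theta z)/\varphi(z)$ depends only on $z_1$. By induction,
\begin{equation}\label{eq:opp}
\varphi(\pi z^*)=-\varphi(\pi z^{**})\quad\text{for every product $\pi$ of at most $J-1$ swaps.}
\end{equation}

\emph{The graph.} List all swaps, with repetitions, so that the list has length $2^h<4|Z|^2$. Take a complete binary tree with root $o$ and $2^{h+1}$ leaves. Pair the leaves, one pair for each entry of the list, and join each pair by a path with $2\ell+1$ edges. This is $G_0$. Label the middle edge of each path by its swap and every other edge by the identity. For each edge $\{u,u'\}$ with label $\theta$ and each $z\in Z$, join $(u,z)$ to $(u',\theta z)$. This is $G^\circ$. Number the links of $G_0$ arbitrarily and copy the numbers to $G^\circ$.

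We have $|V(G_0)|<2^h(2\ell+4)\le24\ell|Z|^2$. Also $2^{h+1}<8|Z|^2\le N$, so $h+1\le\ell$. Hence $(u,z)$ reaches $(o,z)$ in at most $2\ell$ steps without crossing a middle edge. The distance from $(o,z)$ to $(o,\theta z)$ is at most $4\ell+1\le5\ell$. This proves a).

\emph{Indistinguishability.} A walk from $u$ in $G_0$ lifts to a unique walk from $(u,z)$ in $G^\circ$. By induction on $T$, the state of $(u,z)$ after $T$ rounds depends only on $u$ and on the inputs at the ends of the lifts of the walks of length at most $T$. Deleting an immediate reversal from a walk does not change the end of its lift. A walk from $o$ without reversals takes at least $\ell$ steps before its first middle edge and between successive middle edges. If its length is at most $(J-1)\ell$, it crosses at most $J-1$ of them. Now b) follows from (\ref{eq:opp}).
\end{IEEEproof}

\subsection{The Exact Decision}
\begin{theorem}\label{thm:low1}
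There is $c>0$ such that the following holds for all large $N$ and all integers $d$ with $28\log_2N\le d\le N$. On some network with at most $N$ nodes, diameter at most $d$ and maximum degree $3$, every deterministic anonymous protocol for majority needs at least $cd\log(eN/d)$ rounds on some input. This holds even with numbered links, unbounded messages and knowledge of the graph.
\end{theorem}
\begin{IEEEproof}
Take $q=3$ and $\ell=\min\{\lfloor d/14\rfloor,\lfloor N/(25\cdot27^3)\rfloor\}$. For large $N$, we have $\ell\ge\log_2N$ and $\ell=\Omega(d)$. Let $J$ be the largest odd integer with $25\ell\cdot27^J\le N$. Then $J\ge3$ and $J-1=\Omega(\log(eN/d))$.

The graph $G^\circ$ has diameter at most $14\ell\le d$. The inputs $\varphi$ and $-\varphi$ have opposite strict majorities. By Lemma~\ref{lem:graph}b), at every time $T\le(J-1)\ell$ some node lacks the correct output on one of these inputs.
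\end{IEEEproof}

In this range of $d$ we have $\log^2N=O(dL)$. By Theorems~\ref{thm:exact} and \ref{thm:low1}, the deterministic worst-case time of majority is therefore $\Theta(d\log(eN/d))$. This holds in the counting model for each fixed $\Delta\ge3$, and in the link model with no restriction on degrees.

\subsection{Error Exponents}
Theorem~\ref{thm:low1} concerns two particular inputs, which a detector could afford to get wrong. The next theorem shows that, with one-bit messages, the confusion is too likely to ignore. It holds for every pair $P_1,P_2$, including continuous laws whose samples could serve as identifiers.

\begin{theorem}\label{thm:low2}
Fix $\delta\in(0,\frac12)$ and integers $d_N$ with $28\log_2N\le d_N\le N^{1/2-\delta}$ for large $N$. There are $c=c(\delta)>0$ and networks $G_N$ with $n\in(N/2,N]$ nodes, diameter at most $d_N$ and maximum degree $3$, with the following property. Every sequence of anonymous protocols in the link model that decide after
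\[
T\le c\,d_N\frac{\log N}{\log\log N}
\]
rounds satisfies $\frac1n\log(\alpha_n+\beta_n)\to0$. The protocols may use private randomness and may depend on $G_N$, $P_1$ and $P_2$.
\end{theorem}
\begin{IEEEproof}
Let $\ell=\lfloor d_N/14\rfloor$, let $J$ be the largest odd integer with $J^{6J}\le N^\delta$, and let $q=J^2$. Then $J=\Theta(\log N/\log\log N)$, and Lemma~\ref{lem:graph} applies for large $N$. Choose $c$ so that $T\le(J-1)\ell$.

Join each root $(o,z)$ by one edge to the root of its own copy of a fixed balanced binary tree with $\lfloor N/|Z|\rfloor-|V(G_0)|\ge1$ nodes. Use the same link numbers in all copies. The resulting graph $G_N$ has $n=|Z|\lfloor N/|Z|\rfloor$ nodes. Each tree has depth at most $\ell$, so the diameter is still at most $14\ell$. The number $k$ of nodes of $G^\circ$ satisfies
\begin{equation}\label{eq:small}
(3T+1)k\le72J\ell^2N^\delta=O(N^{1-\delta}\log N)=o(n).
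\end{equation}

Regard each node of $G^\circ$ as an \emph{agent}; a root agent also simulates its attached tree. The private variable $\omega$ of an agent consists of the observations and random coins of its nodes. Fix $M$ so large that $p=\min_{j=1,2}P_j(|r|\le M)>0$. Let $Q_{+}$ be the law of $\omega$ when the observations are i.i.d.\ from $P_1$ conditioned on $|r|\le M$ and the coins have their usual law. Define $Q_{-}$ in the same way from $P_2$.

\emph{A deterministic protocol on $G^\circ$.} An agent with input $\pm1$ uses the law $Q_\pm$. It keeps a set $E$ of values of $\omega$, initially all of them. Given the messages it has received, its next outgoing bits under the original protocol are a function of $\omega$ with at most $8$ values. It sends the value whose preimage in $E$ has the largest $Q_\pm$-measure, breaking ties in a fixed order, and replaces $E$ by that preimage. After $T$ rounds it selects the decision of its node of $G^\circ$ by the same rule and shrinks $E$ once more.

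The final set satisfies $Q_\pm(E)\ge2^{-3T-1}$. Suppose that the true $\omega$ of every agent lies in that agent's final set. Then, by induction on rounds, the original protocol produces exactly the same messages between agents and the same decisions.

\emph{Change of measure.} By Lemma~\ref{lem:graph}b), agent $(o,z^*)$ on input $\varphi$ and agent $(o,z^{**})$ on input $-\varphi$ select the same decision. Suppose that it is $H_2$, and let $\mathcal E$ be the product of the final sets on input $\varphi$. On $\mathcal E$ the original protocol decides $H_2$ at $(o,z^*)$. As measures,
\[
P_1\ge p\,P_1(\,\cdot\mid|r|\le M),\qquad P_1\ge p\,e^{-M}P_2(\,\cdot\mid|r|\le M).
\]
At most $n/J$ nodes belong to agents with input $-1$. Therefore
\[
\alpha_n\ge\Pr(\mathcal E\mid H_1)\ge p^ne^{-Mn/J}2^{-(3T+1)k}.
\]
If the common decision is $H_1$, input $-\varphi$ gives the same bound for $\beta_n$. By (\ref{eq:small}) and $J\to\infty$,
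\[
\limsup_{N\to\infty}-\frac1n\log(\alpha_n+\beta_n)\le-\log p.
\]
Letting $M\to\infty$ gives $p\to1$. Since $\alpha_n+\beta_n\le2$, the limit is zero.
\end{IEEEproof}

In this range of $d$, the worst-case time for the MAP criterion and for the exponential constraint is thus $\Theta(d\log N/\log\log N)$. A large multiple of this time gives the centralized exponent by Theorem~\ref{thm:det}, and a small multiple gives exponent zero. Again this holds in the counting model for each fixed $\Delta\ge3$, and in the link model for all degrees.

\section{Conclusion and Discussion}\label{sec:end}
The centralized exponents obtained in \cite{ZC} can be reached with a stopping rule and in time linear in a bound on the network size. Given a bound on the diameter, the time is linear in that bound up to logarithmic factors. The centralized decision itself can be reached with no knowledge of the network.

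Some questions remain. For large degrees in the counting model, our upper and lower bounds differ by the factor $\kappa$. Theorem~\ref{thm:low2} does not cover the constant constraint or diameters near $\sqrt N$ and above. Finally, our nodes run a more elaborate program than the single threshold recursion of BQ-CADMM, and we give no upper bound on the convergence time of that recursion.

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:ops}]
\emph{Path counts.} Clearly $\sigma(i,j)\le\Delta^R$. If there are $m\ge1$ layers strictly between $i$ and $j$, then $\sigma(i,j)$ is at most the product of their sizes. That product is at most $(n/m)^m\le(eN/R)^R$, since $t\log(eN/t)$ increases on $(0,N]$. In all other cases $\sigma(i,j)\le1$. Hence
\begin{equation}\label{eq:count}
\sigma(i,j)\le W,\qquad a_i,c_i\le NW\le\eta2^F.
\end{equation}

\emph{Part a).} Let $u$ have nonnegative integer entries, and let $y=\Out u$. For $i\in V_m$, the value $y_i$ is $u_i$ plus the sum of $y_j$ over the neighbors $j$ of $i$ in $V_{m-1}$. Fix a word length $B$. For $t=0,\dots,B-1$, a node $i\in V_m$ sends the binary digit of $y_i$ of weight $2^t$ in round $m+3t+1$. It sends $0$ in all other rounds, and nodes outside $U$ always send $0$.

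Among the neighbors of $i$, only those in $V_{m-1}$ can send $1$ in round $m+3t$. The count that $i$ receives in that round is the sum of their digits of weight $2^t$. By then $i$ knows $y_i$ modulo $2^{t+1}$, in time to send its own digit. A sweep whose outputs are below $2^B$ thus takes at most $R+3B$ rounds. For $\In$, number the layers in reverse order.

The two operations consist of one flood and a bounded number of sweeps. Each sweep input is nonnegative, has entries in $2^{-F}\mathbb Z$, and has $\ell_1$-norm at most $2^{b+1}N$; for $h$ this follows from b). After scaling by $2^F$, (\ref{eq:count}) shows that
\[
B=F+b+2+\lceil\log_2(NW)\rceil
\]
suffices. Since $R=O(\log W)$, this proves a).

\emph{Parts b) and c).} For $w\ge0$,
\[
\sum_{s\in A}(\In u)_s=\sum_{i\in U}u_i\sum_{s\in A}\sigma(s,i)=\sum_{i\in U}a_iu_i.
\]
By (\ref{eq:count}), $0\le w_i-a_iu_i\le\eta$, and this difference is zero when $w_i=0$. This proves b). Part c) follows by applying b) to $v^+$ and $v^-$ and noting that $(\Gath_Av)^\pm\le\Gath_Av^\pm$.

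\emph{Part d).} Call a layered path from $A$ to $V_R$ \emph{complete}. The set $C$ consists of the nodes on complete paths. If it is empty, so is $\Thin(A)$. If $A$ is nonempty and does not cover, then $C\ne\emptyset$. Assume from now on that $C\ne\emptyset$.

If $g_s>0$, then $s\in A$ and a layered path leads from $s$ to $C$, so $s\in A\cap C$. Give each complete path the weight $h_s$ of its first node $s$. By b) and (\ref{eq:count}), the total weight $\mu=\sum_sc_sh_s$ satisfies
\[
|C|/2\le(1-2\eta)|C|\le\mu\le n.
\]
The total weight of the complete paths through $i$ is $\mu_i=c_i(\Out h)_i$.

A node of $X$ belongs to $\Thin(A)$ exactly when no layered path leads to it from another node of $X$. No complete path contains two such nodes, so $|\Thin(A)|\,R/2\le\mu\le n$.

In each of the $R+1$ layers, the values $\mu_i$ with $i\in C$ sum to $\mu$. Some layer contains at most $|C|/(R+1)$ nodes of $C$, and one of them has $\mu_i\ge(R+1)/2$. Thus $X\ne\emptyset$. A node of $X$ in the lowest layer that meets $X$ belongs to $\Thin(A)$.

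\emph{Link model.} After the flood, each node of $V_m$ with $m\ge1$ selects the lowest-numbered link on which it was first reached. It informs that neighbor in one extra round. Define layered paths and sweeps using only the selected links. Then $\sigma\le1$ and $a_i=1$, and the proof above applies with $W=1$. Each sweep still takes at most $R+3B$ rounds.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
Write $K_j=(3/2)^j$, and let $R_j$ be the radius in phase $j$. We show by induction that after $j$ phases
\begin{equation}\label{eq:inv}
|S|\le n/K_j,\qquad\text{and}\qquad S\ne\emptyset\ \text{ or }\ v\text{ is one-signed.}
\end{equation}
This is clear for $j=0$. Consider a phase with $K=K_j$.

\emph{Size.} The mass removed from $Y^+$ in step 3 and the mass of $w'$ total at most $n$. Hence $|Y^+|+|Y^-|\le4n/(7K)$. If $R<d$, then $R\ge63K$, and the three sets produced by $\Thin$ have at most $6n/(63K)$ nodes together. The new set therefore has size at most
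\[
\Big(\frac47+\frac2{21}\Big)\frac nK=\frac{2n}{3K}=\frac n{K_{j+1}}.
\]

\emph{Nonemptiness.} By Lemma~\ref{lem:ops}c), a one-signed vector stays one-signed. So suppose that $v$ is not one-signed after step 1. It was not one-signed before, and hence $S\ne\emptyset$. If $S$ does not cover, then $R<d$ and $\Thin(S)\ne\emptyset$. If $S$ covers, then $v$ is supported on $S$, so $A^+$ and $A^-$ are both nonempty. If either of them does not cover, then again $R<d$ and $\Thin$ supplies a node.

It remains to treat the case where both cover. Suppose that $Y^+$ and $Y^-$ are both empty. Then no mass is removed in step 3, and Lemma~\ref{lem:ops}b) gives
\[
\tfrac74K|A^+|>(1-\eta)n,\qquad\tfrac74K|A^-|>(1-2\eta)n.
\]
Adding these and using $\eta\le1/12$ gives $\frac74K|S|>\frac74n$. This contradicts $|S|\le n/K$, and (\ref{eq:inv}) follows.

\emph{Output.} Since $K_J>n$, the final set $S$ is empty. The final $v$ is therefore one-signed, and all nodes output $1$ exactly when $\sum_iv_i>0$. Over all phases the average of $v$ changes by at most $J\eta=2^{-b}/12$. Its initial value is $\frac1n\sum_i[x_i]_{2^b}-2^{-b-1}$, which gives (\ref{eq:guar}).

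\emph{Time.} Throughout, $\|v\|_1\le2^{b+1}n$. By Lemma~\ref{lem:ops}a), phase $j$ takes
\[
O\big(R_j(\kappa+\log(d/R_j))+b+\log N\big)
\]
rounds. The radii below $d$ lie in $[63K_j,64K_j]$ and so grow geometrically. Their terms $R_j(\kappa+\log(d/R_j))$ sum to $O(d\kappa)$. A phase with $R_j=d$ has $d/64\le K_j\le N$, so there are $O(L)$ such phases. As $J=O(\log N)$, the total is (\ref{eq:time}). In the link model phase $j$ takes $O(R_j+b+\log N)$ rounds, and the same summation applies.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:free}]
We first add checks to Algorithm~\ref{alg:exact}, so that it can run with bounds that may be invalid. Its schedule depends only on its parameters, so the nodes stay synchronized.

In a sweep, a node raises a flag if its scaled input plus the sum of the received words is at least $2^B$. It also raises a flag if $a_i>NW$. A division by zero is given the value zero. If a sweep overflows, an overflowing node that comes earliest in the sweep has received exact summands and raises a flag. Thus all sweeps are exact in a run without flags.

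At the end, make three floods of radius $d$: from the flagged nodes, from $\{i:v_i>0\}$, and from $\{i:v_i<0\}$. A node \emph{accepts} the run if it is not reached by the first flood and is reached by at most one of the others.

Suppose that $d\ge D$. Then all nodes agree on acceptance and on the output. In an accepted run $a_i2^{-F}\le\eta$ in every gather, so each gather changes the average of $v$ by at most $\eta$, whatever $n$ is. The final $v$ is one-signed. The output argument in the proof of Theorem~\ref{thm:exact} therefore gives (\ref{eq:guar}). If also $\Delta=N\ge n$, then the bounds are valid and the run is accepted.

The protocol has stages $s=1,2,\dots$. Stage $s$ makes one run for each $k=0,\dots,s-1$, with
\[
d=8^{s-k},\qquad N=\Delta=d\cdot2^{2^k},\qquad b=\lceil\sqrt d\,\rceil.
\]
Each node holds the output of its accepted run with the largest $d$, taking the latest in case of a tie. It holds $0$ if it has accepted no run. Here $L=O(2^k)$ and $\log N=O(\sqrt d+2^k)$. By (\ref{eq:time}), a run takes $O(d4^k)=O(8^s2^{-k})$ rounds. The first $s$ stages thus take $O(8^s)$ rounds.

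Let $d_0$ be the least power of $8$ with $d_0\ge D_0$, so that $d_0\ge8$. Let $k_0\ge0$ be the least integer with $d_02^{2^{k_0}}\ge n$. Then $2^{k_0}=O(\log(2+n/D_0))$. The run with these values is accepted, and it occurs in the stage with $8^s=d_08^{k_0}$. That stage ends within time (\ref{eq:free}).

From then on, each node holds the output of a run with $d\ge d_0\ge D$. Such runs are accepted by all nodes or by none, so all nodes use the same run. Its precision is $b\ge\sqrt{d_0}\ge b_0$. Finally, $\log^3(2+t)=O(1+t)$ shows that (\ref{eq:free}) is $O(n+b_0^2)$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:fast}]
Since $R=d$, every nonempty set covers, and a flood tells all nodes whether its source set is empty. All nodes therefore take the same branches. Neither $\|v\|_1$ nor $\nu=\|v^-\|_1$ ever increases, so both are at most $n$. Over the whole run, $\sum_iv_i$ changes by at most $2Jn\eta=n/q$.

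The set $S$ is always nonempty and satisfies $|S|\le n/K$, because $|Y|\le\nu/(qK)\le n/(qK)$. Hence $K\le N$, and at most $\lfloor\log_qN\rfloor$ phases have $Y\ne\emptyset$.

Suppose that the output is $0$. At that time $v$ is supported on $S$ and all its entries are below $K/q$. So $\sum_iv_i<n/q$, and the initial average of $v$ was below $2/q$.

Suppose that the output is $1$. Then at least $q^3$ phases have $Y=\emptyset$. In such a phase, before the update in step 2, every $s\in A$ has $g_s<qK\le q^2v_s$. The new negative part at $s$ is
\[
\max\{g_s-v_s,0\}\le(1-q^{-2})g_s,
\]
and outside $A$ it is zero. So $\nu$ is multiplied by at most $1-q^{-2}$. At the end $\nu\le e^{-q}n<n/q$. Thus $\sum_iv_i>-n/q$, and the initial average of $v$ was above $-2/q$.

The initial vector is $v_i=[x_i]_M/M$, and $2/q=1/M^2$. So the output is $1$ if $\frac1n\sum_i[x_i]_M\ge1/M$, and $0$ if this average is at most $-1/M$. Since $\min\{x,M\}\le[x]_M\le\max\{x,-M\}$, the output is $M$-accurate.

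There are $J=O(\log N/\log\log N)$ phases. By Lemma~\ref{lem:ops} with $b=1$, each takes $O(d\kappa+\log N)$ rounds, or $O(d+\log N)$ rounds in the link model.
\end{IEEEproof}

\end{document}
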